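\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{atheorem}{Theorem}
\renewcommand{\theatheorem}{\Alph{atheorem}}
\newtheorem{acorollary}[atheorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\mc}[1]{\mathcal{#1}}
\newcommand{\ang}[1]{\langle #1 \rangle}
\newcommand{\1}{\mathbf{1}}
\newcommand{\BMO}{\mathrm{BMO}}
\newcommand{\ch}{\mathrm{ch}}
\DeclareMathOperator{\re}{Re}

\title{A Short Proof of Paraproduct Sparse Bounds Without Doubling}
\author{Claude}
\date{Autonomous unpublished manuscript}

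\begin{document}

\begin{abstract}
We consider the dyadic paraproducts $\Pi_b$, $\Pi_b^*$ and $\Delta_b$ over a
measure $\mu$ that need not be doubling. D'Emilio, Lin, Wagner and Wick proved
that these operators admit pointwise sparse domination whenever $b$ belongs to
martingale $\BMO$. We give a short, self-contained proof of this theorem, based
on one scalar inequality and one stopping condition. It needs no
Calder\'on--Zygmund decomposition and no previous $L^p$ or weak type estimate
for the operators. The argument gives the constant $17$ in every dimension,
allows atoms, and shows that the defining series converge almost everywhere.
\end{abstract}

\maketitle

\section{Introduction}

Dyadic paraproducts arise when both factors of a product $bf$ are expanded in
martingale differences, and weighted estimates for dyadic commutators largely
reduce to estimates for them. In the homogeneous setting, a paraproduct with a
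$\BMO$ symbol is dominated pointwise by a sparse operator \cite{NPTV}; see
\cite{FH,HLS} for refinements. For general measures, Lacey \cite{Lacey} obtained
such a bound under a packing condition on the numbers
$\|\Delta_Qb\|_\infty^2\mu(Q)$, which is stronger than $b\in\BMO$. D'Emilio,
Lin, Wagner and Wick \cite{DLWW} then showed that $b\in\BMO$ is enough. The
purpose of this paper is to derive their theorem directly from the definitions.

\subsection*{About the Nonhomogeneous Difficulty}
Without doubling, the average of $f$ on a cube does not control its averages on
the children. A martingale stopped when it first becomes large may therefore
make a huge last jump, and it obeys no useful $L^2$ bound.

The proof in \cite{DLWW} deals with this by first developing the endpoint theory
of the maximal truncations. Treil's $L^p$ bounds for paraproducts \cite{Treil},
Cotlar type inequalities, and $L^p$ estimates for the square functions of $f$
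and $b$ show that the maximal truncations are bounded on $L^p$. The
nonhomogeneous Calder\'on--Zygmund decomposition of \cite{CPW} then gives weak
type $(1,1)$, and this is the input for Lacey's stopping time recursion.

\subsection*{Hints from Martingale Inequalities}
The recursion needs much less. It only involves the part of the operator that
lives on cubes where the averages of $|f|$ are still small. Estimating this part
directly is a familiar device for sparse forms \cite{CDO}, and local estimates
also replace weak type bounds in the pointwise results of \cite{CLR} for
martingale transforms on regular filtrations. For arbitrary filtrations,
Burkholder \cite[Lemma 2.1]{Burkholder} showed that the square function of $f$,
stopped just \emph{before} the martingale exceeds $\lambda$, has squared $L^2$
norm at most $2\lambda\|f\|_{L^1}$.

Our key estimate, Proposition \ref{P: local}, is a bilinear relative of
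Burkholder's lemma that includes the last jump. We prove it by the telescoping
argument of the Bellman function method, applied to Huber's function
\cite{Huber}. That function is quadratic near the origin and linear at infinity,
so a single inequality handles small and large jumps together.

\subsection{Main Contributions}
We prove the first main theorem of \cite{DLWW}, which consists of a pointwise
bound and a weighted bound, in the following form. The notation is recalled in
Section \ref{S: sparse}.

\begin{atheorem}[Pointwise sparse bound]\label{thm:A}
Let $\mu$ be a Borel measure on $\R^n$ with $0<\mu(Q)<\infty$ for all $Q\in\D$.
Let $b\in\BMO$ and $T\in\{\Pi_b,\Pi_b^*,\Delta_b\}$, and let $f\in L^1(\mu)$
vanish outside $Q_0\in\D$. Then the series $Tf$ converges a.e.\ on $Q_0$, and
there is a $\frac12$-sparse family $\mc S\subseteq\D(Q_0)$ such that
\[
|Tf|\le T^\#f\le 17\,\|b\|_\BMO\,\mc A_{\mc S}|f|\qquad\text{a.e.\ on }Q_0.
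\]
\end{atheorem}

\begin{acorollary}[Weighted bound]\label{cor:B}
For $\mu$, $b$, $T$ as above, $1<p<\infty$ and $w\in A_p^\D(\mu)$,
\[
\|T\|_{L^p(w)\to L^p(w)}\le
C_p\,\|b\|_\BMO\,[w]_{A_p^\D(\mu)}^{\max(1,\frac1{p-1})},
\]
where $C_p$ depends only on $p$.
\end{acorollary}

The assumptions in \cite{DLWW} that $\mu$ has no atoms and that quadrants have
infinite measure are not needed.

The simplification is that Proposition \ref{P: local} replaces the whole
endpoint theory described above. The recursion that follows it is Lacey's
\cite{Lacey}, as is the idea, also used in \cite{DLWW}, of charging the last
jump to the next stopping cube. We stop on the sum of two quantities, a
combination that also appears in Wang's weak type inequality as used in
\cite{DP}. The weighted estimate for sparse operators is proved by Moen's
argument \cite{Moen}.

\subsection*{Paper Organization}
Section \ref{S: sparse} contains the definitions and the proof of Theorem
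\ref{thm:A}. Section \ref{S: weights} deduces Corollary \ref{cor:B} and closes
with some remarks.

\section{Paraproducts and sparse domination}\label{S: sparse}

Fix a dyadic grid $\D$ in $\R^n$ and a measure $\mu$ as in Theorem \ref{thm:A}.
Functions may be complex valued. For $Q\in\D$ we write $\widehat Q$ for its
parent, $\ch(Q)$ for its children, and $\D(Q)$ for its dyadic subcubes,
including $Q$. Put
\[
\ang f_Q:=\frac1{\mu(Q)}\int_Qf\,d\mu,\qquad
\Delta_Qf:=\sum_{R\in\ch(Q)}\big(\ang f_R-\ang f_Q\big)\1_R.
\]
The operators $\Delta_Q$ are mutually orthogonal projections in $L^2(\mu)$, and
$\Delta_Qf$ has mean zero.

\begin{definition}
A locally integrable function $b$ belongs to $\BMO$ if
\[
\|b\|_\BMO:=\sup_{Q\in\D}
\big\langle|b-\ang b_{\widehat Q}|^2\big\rangle_Q^{1/2}<\infty.
\]
\end{definition}

By the classical martingale John--Nirenberg inequality \cite{Garsia}, replacing
the exponent $2$ by any $r\in[1,\infty)$ gives an equivalent seminorm, with
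constants depending only on $r$. The choice of exponent thus affects only the
number $17$.

By homogeneity, \emph{we assume throughout this section that
$\|b\|_\BMO\le1$}. Then, for every $Q\in\D$,
\begin{equation}\label{E: b}
|\Delta_Qb|\le1,\qquad
\sum_{R\in\D(Q)}\|\Delta_Rb\|_{L^2(\mu)}^2\le\mu(Q).
\end{equation}
The first bound is the Cauchy--Schwarz inequality on each child of $Q$. The
second is Bessel's inequality for $(b-\ang b_{\widehat Q})\1_Q$. Nothing else
about $b$ will be used.

\begin{definition}
The three paraproducts are the series $Tf=\sum_{Q\in\D}T_Qf$, where
\[
T_Qf:=\begin{cases}
\ang f_Q\,\Delta_Qb, & T=\Pi_b,\\
\ang{\Delta_Qb\,\Delta_Qf}_Q\1_Q=\ang{f\Delta_Qb}_Q\1_Q, & T=\Pi_b^*,\\
\Delta_Qb\,\Delta_Qf, & T=\Delta_b.
\end{cases}
\]
Series over cubes are summed generation by generation. The maximal truncation is
\[
T^\#f(x):=\sup_{P\in\D,\ P\ni x}\Big|\sum_{Q\supsetneq P}T_Qf(x)\Big|.
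\]
\end{definition}

In all three cases $T_Qf$ vanishes outside $Q$ and is constant on each child of
$Q$. Since $|\Delta_Qb|\le1$,
\begin{equation}\label{E: jump}
|T_Qf|\le\ang{|f|}_Q+\ang{|f|}_R\qquad\text{on each }R\in\ch(Q).
\end{equation}

\begin{definition}
A family $\mc S\subseteq\D$ is $\frac12$-sparse if there are pairwise disjoint
Borel sets $E_Q\subseteq Q$, $Q\in\mc S$, with $\mu(E_Q)\ge\frac12\mu(Q)$. Its
sparse operator is $\mc A_{\mc S}f:=\sum_{Q\in\mc S}\ang f_Q\1_Q$.
\end{definition}

We begin with the scalar inequality. For $z\in\C$ define
\[
\varphi(z):=\max_{|u|\le2}\big(2\re(\bar uz)-|u|^2\big)
=\max_{|u|\le2}\big(|z|^2-|z-u|^2\big).
\]
The first formula shows that $\varphi$ is convex and $0\le\varphi(z)\le4|z|$.
The second shows that $\varphi(z)=|z|^2$ for $|z|\le2$.

\begin{lemma}\label{L: scalar}
If $a,d\in\C$, $|a|\le1$ and $0\le t\le1$, then
\[
2t|d|\le t^2+\varphi(a+d)-\varphi(a)-2\re(\bar ad).
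\]
\end{lemma}

\begin{proof}
Choose $v$ with $|v|=t$ and $\bar vd=t|d|$. Taking $u=a+v$ in the maximum gives
\[
\varphi(a+d)\ge|a+d|^2-|d-v|^2=\varphi(a)+2\re(\bar ad)+2t|d|-t^2.\qedhere
\]
\end{proof}

The lemma puts no restriction on the increment $d$. This is why the next
estimate needs no doubling.

\begin{proposition}\label{P: local}
Let $T\in\{\Pi_b,\Pi_b^*,\Delta_b\}$, $f\in L^1(\mu)$ and $Q\in\D$. Let
$\mc G\subseteq\D(Q)$ be any family such that $\ang{|f|}_R\le4\ang{|f|}_Q$ for
all $R\in\mc G$. Then $\sum_{R\in\mc G}T_Rf$ converges a.e., and
\[
\int_Q\Big|\sum_{R\in\mc G}T_Rf\Big|\,d\mu\le4\int_Q|f|\,d\mu.
\]
\end{proposition}

\begin{proof}
If $\ang{|f|}_Q=0$, every term vanishes. Otherwise rescale $f$ so that
$\ang{|f|}_Q=\frac14$. Then $|\ang f_R|\le1$ for $R\in\mc G$, and the required
bound is $\mu(Q)$.

For $T=\Pi_b$, orthogonality and \eqref{E: b} show that the partial sums form a
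martingale on $Q$ with $L^2(\mu)$ norm at most $\mu(Q)^{1/2}$. It converges
a.e.\ and in $L^2(\mu)$, and Cauchy--Schwarz gives the bound.

For the other two operators,
$\|T_Rf\|_{L^1(\mu)}\le\|\Delta_Rb\,\Delta_Rf\|_{L^1(\mu)}$. For $R\in\D(Q)$ set
\[
J_R:=\sum_{P\in\ch(R)}\mu(P)\varphi(\ang f_P)-\mu(R)\varphi(\ang f_R).
\]
By convexity, $J_R\ge0$. The sum of $J_R$ over the first $N$ generations of
$\D(Q)$ telescopes. Since $0\le\varphi(z)\le4|z|$, it is at most
$4\int_Q|f|\,d\mu=\mu(Q)$. Hence $\sum_{R\in\mc G}J_R\le\mu(Q)$.

For $R\in\mc G$, apply Lemma \ref{L: scalar} with $a=\ang f_R$,
$d=\Delta_Rf(x)$ and $t=|\Delta_Rb(x)|$, and integrate over $x\in R$. The linear
term has integral zero. Summing over $R$ and using \eqref{E: b}, we obtain
\[
2\sum_{R\in\mc G}\|\Delta_Rb\,\Delta_Rf\|_{L^1(\mu)}
\le\sum_{R\in\mc G}\big(\|\Delta_Rb\|_{L^2(\mu)}^2+J_R\big)\le2\mu(Q).
\]
This gives the bound, as well as absolute convergence a.e.
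\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:A}]
\emph{The sparse family.} For dyadic cubes $P\subseteq Q$, let $s(P,Q)$ be the
constant value of $\sum_{P\subsetneq R\subseteq Q}T_Rf$ on $P$; in particular
$s(Q,Q)=0$. Let $\mc B(Q)$ consist of the maximal cubes $P\in\D(Q)$ with
\begin{equation}\label{E: stop}
|s(P,Q)|+4\ang{|f|}_P>16\ang{|f|}_Q.
\end{equation}
These are disjoint proper subcubes of $Q$. Let $\mc G(Q)$ consist of the cubes
of $\D(Q)$ contained in none of them. The cubes of $\mc G(Q)$ fail
\eqref{E: stop}, so Proposition \ref{P: local} applies to
$F:=\sum_{R\in\mc G(Q)}T_Rf$.

If $P\in\mc B(Q)$, the cubes of $\mc G(Q)$ that meet $P$ are exactly those with
$P\subsetneq R\subseteq Q$. Thus $F=s(P,Q)$ on $P$. Multiplying \eqref{E: stop}
by $\mu(P)$ and summing gives
\[
16\ang{|f|}_Q\sum_{P\in\mc B(Q)}\mu(P)
\le\int_Q\big(|F|+4|f|\big)\,d\mu\le8\ang{|f|}_Q\,\mu(Q).
\]
Therefore $\sum_{P\in\mc B(Q)}\mu(P)\le\frac12\mu(Q)$. This also holds if
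$\ang{|f|}_Q=0$, because $\mc B(Q)$ is then empty. Define
\[
\mc B_0:=\{Q_0\},\qquad
\mc B_{k+1}:=\bigcup_{Q\in\mc B_k}\mc B(Q),\qquad
\mc S:=\bigcup_{k\ge0}\mc B_k.
\]
The sets $E_Q:=Q\setminus\bigcup_{P\in\mc B(Q)}P$ show that $\mc S$ is
$\frac12$-sparse.

\smallskip
\emph{Cubes inside $Q_0$.} If $P\in\mc B(Q)$, then $\widehat P$ fails
\eqref{E: stop}, so \eqref{E: jump} gives
\[
|s(P,Q)|\le|s(\widehat P,Q)|+\ang{|f|}_{\widehat P}+\ang{|f|}_P
\le16\ang{|f|}_Q+\ang{|f|}_P.
\]
Now take any $P\in\D(Q_0)$, and let $Q_0\supsetneq\dots\supsetneq Q_m$ be the
cubes of $\mc S$ that contain it. Then $Q_j\in\mc B(Q_{j-1})$ and
$P\in\mc G(Q_m)$, so
\begin{equation}\label{E: inside}
|s(P,Q_0)|\le\sum_{j=1}^m|s(Q_j,Q_{j-1})|+|s(P,Q_m)|
\le16\ang{|f|}_{Q_0}+17\sum_{j=1}^m\ang{|f|}_{Q_j}.
\end{equation}

\smallskip
\emph{Cubes above $Q_0$.} Let $R\supseteq Q_0$ be dyadic, let $Q=\widehat R$,
and let $\delta$ be the value of $\Delta_Qb$ on $R$. Since $\Delta_Qb$ is
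bounded by $1$ and has mean zero,
\[
|\delta|\le1,\qquad
|\delta|\,\mu(R)=\Big|\int_{Q\setminus R}\Delta_Qb\,d\mu\Big|\le\mu(Q)-\mu(R).
\]
Put $I:=\int f\,d\mu$. As $f$ vanishes outside $R$, the value of $T_Qf$ on $R$
is $\delta I/\mu(Q)$ for $\Pi_b$ and $\Pi_b^*$, and
$\delta I\big(\mu(R)^{-1}-\mu(Q)^{-1}\big)$ for $\Delta_b$. In every case its
modulus is at most $|I|\big(\mu(R)^{-1}-\mu(Q)^{-1}\big)$. These bounds
telescope, and so
\begin{equation}\label{E: above}
\sum_{Q\supsetneq Q_0}|T_Qf|\le\frac{|I|}{\mu(Q_0)}\le\ang{|f|}_{Q_0}
\qquad\text{on }Q_0.
\end{equation}
Together, \eqref{E: inside} and \eqref{E: above} give
$T^\#f\le17\mc A_{\mc S}|f|$ on $Q_0$.

\smallskip
\emph{Convergence.} The cubes of $\mc B_k$ have total measure at most
$2^{-k}\mu(Q_0)$, so almost every $x\in Q_0$ lies in $E_Q$ for some
$Q\in\mc S$. On $E_Q$ the series $\sum_{R\in\D(Q)}T_Rf$ coincides with
$\sum_{R\in\mc G(Q)}T_Rf$, which converges a.e.\ by Proposition \ref{P: local}.
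In view of \eqref{E: above}, $Tf$ converges a.e.\ on $Q_0$, and
$|Tf|\le T^\#f$ wherever it does.
\end{proof}

\section{Weighted inequalities}\label{S: weights}

For $1<p<\infty$ and a weight $w$, put $\sigma:=w^{1-p'}$ and
$w(E):=\int_Ew\,d\mu$. The class $A_p^\D(\mu)$ is defined by the condition
\[
[w]:=[w]_{A_p^\D(\mu)}:=\sup_{Q\in\D}\ang w_Q\ang\sigma_Q^{p-1}<\infty.
\]
Write $\ang f_Q^w$ for the average of $f$ on $Q$ with respect to $w\,d\mu$, and
$M_wf:=\sup_{Q\in\D}\ang{|f|}_Q^w\1_Q$. Doob's inequality states that
$\|M_wf\|_{L^r(w)}\le r'\|f\|_{L^r(w)}$ for every weight $w$ and $1<r<\infty$.
The following deduction is standard and is included for completeness; its first
half follows \cite{Moen}.

\begin{proof}[Proof of Corollary \ref{cor:B}]
Let $\mc S$ be $\frac12$-sparse, and suppose first that $p\ge2$. By H\"older's
inequality, $\mu(Q)\le2\mu(E_Q)\le2w(E_Q)^{1/p}\sigma(E_Q)^{1/p'}$. Also
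$\sigma(Q)^{2-p}\le\sigma(E_Q)^{2-p}$. Hence
\[
\frac{\sigma(Q)w(Q)}{\mu(Q)}\le[w]\,\mu(Q)^{p-1}\sigma(Q)^{2-p}
\le2^{p-1}[w]\,\sigma(E_Q)^{1/p}w(E_Q)^{1/p'}.
\]
For $f,g\ge0$, H\"older's inequality and the disjointness of the sets $E_Q$ give
\begin{align*}
\int\mc A_{\mc S}(f\sigma)\,gw\,d\mu
&=\sum_{Q\in\mc S}\frac{\sigma(Q)w(Q)}{\mu(Q)}\ang f_Q^\sigma\ang g_Q^w\\
&\le2^{p-1}[w]\,\|M_\sigma f\|_{L^p(\sigma)}\|M_wg\|_{L^{p'}(w)}.
\end{align*}
Since $\|f\sigma\|_{L^p(w)}=\|f\|_{L^p(\sigma)}$, Doob's inequality yields
$\|\mc A_{\mc S}\|_{L^p(w)\to L^p(w)}\le2^{p-1}pp'[w]$. If $p<2$, we use that
$\mc A_{\mc S}$ is self-adjoint. Its norm on $L^p(w)$ equals its norm on
$L^{p'}(\sigma)$, and $[\sigma]_{A_{p'}^\D(\mu)}=[w]^{1/(p-1)}$.

Now let $f$ be bounded and supported in a dyadic cube. Then $Tf$ vanishes
outside the quadrant of that cube, that is, the union of its ancestors. Apply
Theorem \ref{thm:A} with each ancestor as $Q_0$. The bound for $\mc A_{\mc S}$
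and monotone convergence give
\[
\|Tf\|_{L^p(w)}\le C_p\|b\|_\BMO[w]^{\max(1,\frac1{p-1})}\|f\|_{L^p(w)}.
\]
A bounded, compactly supported function is a finite sum of such functions lying
in distinct quadrants. Distinct quadrants are disjoint, so the same estimate
holds for the sum. By density, $T$ extends to $L^p(w)$ with this bound.
\end{proof}

\subsection{Final remarks}
\begin{enumerate}
\item For $\Delta_b$ we used no cancellation between different cubes. The same
proof, with $T_Qf$ replaced by $|\Delta_Qb\,\Delta_Qf|$, produces a
$\frac12$-sparse family for which
\[
\sum_{Q\in\D}|\Delta_Qb\,\Delta_Qf|\le17\|b\|_\BMO\,\mc A_{\mc S}|f|
\qquad\text{on }Q_0.
\]
\item The weighted commutator estimates in \cite{DLWW} use the sparse bound for
paraproducts only through Corollary \ref{cor:B}, so the present proof can be
substituted there. The characterization of bounded commutators with the dyadic
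Hilbert transform in the same paper is independent of sparse domination and is
not treated here.
\end{enumerate}

\begin{thebibliography}{DLWW25}

\bibitem[Bur73]{Burkholder}
D.~L. Burkholder, \emph{Distribution function inequalities for martingales},
Ann. Probab. \textbf{1} (1973), 19--42.

\bibitem[CDO18]{CDO}
A.~Culiuc, F.~Di Plinio and Y.~Ou, \emph{Uniform sparse domination of singular
integrals via dyadic shifts}, Math. Res. Lett. \textbf{25} (2018), 21--42.

\bibitem[CLR26]{CLR}
J.~M. Conde Alonso, E.~Lorist and G.~Rey, \emph{Cancellative sparse domination},
arXiv:2603.08446.

\bibitem[CPW25]{CPW}
J.~M. Conde Alonso, J.~Pipher and N.~A. Wagner, \emph{Balanced measures, sparse
domination and complexity-dependent weight classes}, Math. Ann. \textbf{391}
(2025).

\bibitem[DLWW25]{DLWW}
F.~D'Emilio, Y.~Lin, N.~A. Wagner and B.~D. Wick, \emph{Optimal sparse bounds
and commutator characterizations without doubling}, arXiv:2510.26505. Also
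titled \emph{Paraproduct sparse bounds and commutator characterizations without
doubling}.

\bibitem[DP16]{DP}
K.~Domelevo and S.~Petermichl, \emph{Continuous-time sparse domination},
arXiv:1607.06319.

\bibitem[FH22]{FH}
V.~Fragkiadaki and I.~Holmes Fay, \emph{Paraproducts, Bloom BMO and sparse BMO
functions}, arXiv:2201.06530.

\bibitem[Gar73]{Garsia}
A.~M. Garsia, \emph{Martingale Inequalities: Seminar Notes on Recent Progress},
W.~A. Benjamin, 1973.

\bibitem[HLS23]{HLS}
T.~S. H\"anninen, E.~Lorist and J.~Sinko, \emph{Weighted $L^p\to
L^q$-boundedness of commutators and paraproducts in the Bloom setting},
arXiv:2303.14855.

\bibitem[Hub64]{Huber}
P.~J. Huber, \emph{Robust estimation of a location parameter}, Ann. Math.
Statist. \textbf{35} (1964), 73--101.

\bibitem[Lac17]{Lacey}
M.~T. Lacey, \emph{An elementary proof of the $A_2$ bound}, Israel J. Math.
\textbf{217} (2017), 181--195.

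\bibitem[Moe12]{Moen}
K.~Moen, \emph{Sharp weighted bounds without testing or extrapolation}, Arch.
Math. (Basel) \textbf{99} (2012), 457--466.

\bibitem[NPTV17]{NPTV}
F.~Nazarov, S.~Petermichl, S.~Treil and A.~Volberg, \emph{Convex body domination
and weighted estimates with matrix weights}, Adv. Math. \textbf{318} (2017),
279--306.

\bibitem[Tre13]{Treil}
S.~Treil, \emph{Commutators, paraproducts and BMO in non-homogeneous martingale
settings}, Rev. Mat. Iberoam. \textbf{29} (2013), 1325--1372.

\end{thebibliography}
\end{document}
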